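\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}_\lambda}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}

\title{The characteristic class of a quantized coadjoint orbit, computed at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
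\noindent{\bf Abstract.} We give a short proof of the formula of Calaque and N\"af for the characteristic class of the Alekseev-Lachowska $\star$-product. The Maurer-Cartan form provides a Fedosov connection, and the shift by $\rho$ comes from putting one quadratic expression in Weyl order. The dimension formula for the canonical trace follows.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A $\star$-product on a symplectic manifold is determined up to equivalence by its characteristic class, which is also the input of the algebraic index theorem \cite{Fe,NT1}. Alekseev and Lachowska \cite{AL} built a $\star$-product on every semi-simple coadjoint orbit $\cO=G/H$ by inverting the Shapovalov pairing of weight $\lambda/\nu$, where $\nu=-it$ is the formal parameter. Calaque and N\"af \cite{CN} showed that its class is the image of
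$$
-\lambda-\nu\rho=-\lambda+it\rho\qquad\text{under}\qquad\big(\h^\C/[\h^\C,\h^\C]\big)^*\llb t\rrb\longrightarrow H^2(\cO,\C)\llb t\rrb\,.
$$
Their proof rests on the theorem of Bressler and Donin \cite{BD} about the class of a polarized $\star$-product. For compact $G$ one may instead identify the product with Karabegov's \cite{Ka3}, as Esposito, Schmitt and Waldmann do \cite{ESW}, and apply Karabegov's formula for products with separation of variables \cite{Ka2}. On both routes the term $\rho$ is supplied by a general theorem on polarized quantizations.

\medskip

This note obtains the class directly from Fedosov's definition, for compact and non-compact $G$ and for regular and singular $\lambda$. The jets of functions at the base point form a Weyl algebra, with explicit generators $p_i,q_i$. In this algebra the momentum function of $h\in\h$ is
$$
f_h=\lambda(h)-\sum_{i,j}h_{ij}\,q_j\star p_i\,,
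$$
where $(h_{ij})$ is the matrix of $\ad h$ on $\n_+$. Its Weyl symbol therefore has constant term $\lambda(h)+\nu\rho(h)$, and the Maurer-Cartan equation shows that this constant term gives the class. We use neither \cite{BD} nor \cite{Ka2}, and no \v{C}ech cocycle is computed.

\medskip

Several ingredients have a history. Lemma \ref{lem-moment} is due to \cite{CN}; we replace its proof by a direct evaluation of the pairing. Canonical pairs adapted to a polarization appear in \cite{Ka1,BD}, and ours come from the classical action of $\g$ on the big cell of a flag variety. Viewing the jet bundle as a Weyl bundle with a Fedosov connection is an idea we take from Nest and Tsygan \cite{NT2}. Quantum momentum maps were used to distinguish invariant $\star$-products by Hamachi \cite{Ha} and by Reichert and Waldmann \cite{RW}. The passage from the class to the trace formula is the one of \cite{CN}.

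\subsubsection*{Organization of the paper}

Section 1 states what we need from Fedosov's theory. Section 2 contains the whole computation of the class. In Section 3 we deduce the formula for $\Tr(1)$.

\subsubsection*{Notation}

Functions are complex-valued. We set $X_f=\{f,\cdot\}$, with the sign convention $\{f,g\}=\omega(X_f,X_g)$. A $\star$-product is bidifferential and satisfies $[f,g]_\star=\nu\{f,g\}+O(\nu^2)$. An equivalence is a series of differential operators $\mathrm{id}+O(\nu)$ intertwining two $\star$-products.

\section{Reminder on Fedosov connections}

\subsection{Characteristic class}

The {\it Weyl algebra} of a symplectic vector space $V$ is $W=\widehat S(V^*\otimes\C)\llb\nu\rrb$ with the Moyal product $\circ$. For linear forms $u,v$ one has
\begin{equation}\label{eq-moyal}
u\circ v=uv+\frac\nu2\{u,v\}\,.
\end{equation}
It is the completion of the $\C[\nu]$-algebra generated by the linear forms subject to $[u,v]=\nu\{u,v\}$, for the grading $\deg u=1$, $\deg\nu=2$. Its center is $\C\llb\nu\rrb$. We write $\sigma:W\to\C\llb\nu\rrb$ for the {\it constant term}, i.e.\ the value at $0\in V$.

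On a symplectic manifold $(M,\omega)$ the Weyl algebras of the tangent spaces form a bundle $\cW$. For $v\in T_mM$, let $\delta(v)$ be the derivative along $v$, acting on $\cW_m$.

\begin{Def}\label{def-fedosov}
A {\it Fedosov connection} is a connection on $\cW$ which in local symplectic frames reads $D=d+\frac1\nu[\Gamma,\cdot]$, for a $W$-valued one-form $\Gamma$ such that:
\begin{itemize}
\item $\sigma(\Gamma)=0$, and the component $\Gamma_1$ of degree one satisfies $\frac1\nu[\Gamma_1,\cdot]=-\delta$;
\item the {\it Weyl curvature} $\Omega=d\Gamma+\frac1{2\nu}[\Gamma,\Gamma]$ takes values in $\C\llb\nu\rrb$.
\end{itemize}
\end{Def}

Once a torsion-free symplectic connection $\nabla$ is chosen, such a $D$ takes the familiar form $-\delta+\nabla+\frac1\nu[r,\cdot]$, where $r$ has only terms of degree at least $2$.

\begin{Thm}[\cite{Fe}, Chapter 5]\label{thm-fedosov}
Let $D$ be a Fedosov connection. Then $\Omega=\omega+O(\nu)$ is a global closed two-form, and $\sigma$ maps the algebra of $D$-flat sections bijectively onto $C^\infty(M)\llb\nu\rrb$. The product transported by $\sigma$ is a $\star$-product, and $[\Omega]$ depends only on its equivalence class.
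\end{Thm}

The class $\theta=[\Omega]$ is the {\it characteristic class} of this $\star$-product and of every equivalent one. It agrees with the \v{C}ech description recalled in \cite{CN}; see \cite{De,Ne}.

\subsection{Index formula}

The next result is needed only in Section 3. Put $\nu=-it$ and $\dim M=2n$. The {\it canonical trace} $\Tr$ is the trace that is given by $(2\pi t)^{-n}\int f\,\omega^n/n!$ in every local identification with the Moyal product.

\begin{Thm}[\cite{Fe,NT1}]\label{thm-index}
If $M$ is compact and oriented by $\omega^n$, then $\Tr(1)=\int_Me^{\theta/2\pi t}\,\hat A(M)$, where $\hat A(M)$ is the $\hat A$-class in its usual topological normalization.
\end{Thm}

\section{The $\star$-product on a semi-simple orbit}

Let $G$ be a connected real semi-simple Lie group. Let $\lambda\in\g^*$ correspond under the Killing form to a semi-simple element $x_\lambda$, and let $H$ be its stabilizer. The orbit $\cO=G/H$ has base point $o$ and symplectic form $\omega(x,y)=\lambda([x,y])$. Fix any pair of opposite parabolic subalgebras $\mathfrak p_\pm=\h^\C\oplus\n_\pm$, and write $x=x_-+x_0+x_+$ according to
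$$
\g^\C=\n_-\oplus\h^\C\oplus\n_+\,.
$$
Denote by $P_\pm$ and $N_\pm$ the corresponding subgroups of the adjoint group of $\g^\C$. The centralizer of $x_\lambda$ in that group is connected, so $\Ad(H)\subset P_+\cap P_-$. In particular $H$ preserves the decomposition.

Since $\n_\pm=[x_\lambda,\n_\pm]$, an $H$-invariant linear form $\xi$ on $\g^\C$ vanishes on $\n_\pm$. Such forms are thus the same as characters of $\h^\C$. Two examples are $\lambda$ and
$$
\rho(x)=\tfrac12\tr\big(\ad x_0|_{\n_+}\big)\,,
$$
the half-sum of the roots of $\n_+$. Let $\Theta=g^{-1}dg$ be the Maurer-Cartan form. The two-form $d\,\xi(\Theta):(x,y)\mapsto-\xi([x,y])$ descends to $\cO$, and we call its class $c(\xi)$. This is the map of the Introduction, and $[\omega]=c(-\lambda)$.

If $V$ is an $H$-module and $\xi_V(x)=\tr_V(x_0)$, then $\xi_V(\Theta)$ is a connection form on the determinant of $G\times_HV$. Hence
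\begin{equation}\label{eq-chern}
c_1^{\rm top}(G\times_HV)=\frac{i}{2\pi}\,c(\xi_V)\,.
\end{equation}
As in \cite{CN} we put $c_1=2\pi c_1^{\rm top}$. The polarization $P_0=G\times_H\n_-$ then has $c_1(P_0)=-2i\,c(\rho)$.

\medskip

We regard functions on $\cO$ as functions on $G$. Then $U(\g^\C)$ acts by left-invariant differential operators, $f\mapsto uf$, with values in $C^\infty(G)$. The group acts by $(g\cdot f)(g')=f(g^{-1}g')$, and we write $\ell_x$ for the infinitesimal action, extended to $x\in\g^\C$. Thus $(\ell_xf)(e)=-(xf)(e)$. The {\it momentum functions} $f_x(g)=\lambda(\Ad_g^{-1}x)$ satisfy
\begin{equation}\label{eq-fx}
g\cdot f_x=f_{\Ad_gx}\,,\qquad\ell_xf_y=f_{[x,y]}\,,\qquad(uf_x)(e)=\lambda\big(\ad(Su)\,x\big)\,,
\end{equation}
where $S$ is the antipode of $U=U(\g^\C)$.

Let $\phi:U\to U(\h^\C)$ be the projection along $\n_-U+U\n_+$, and extend the character $\lambda/\nu$ multiplicatively to $U(\h^\C)$. The {\it Shapovalov pairing} is
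$$
(a,b)=\tfrac\lambda\nu\Big(\phi\big(S(b)\,a\big)\Big)\,,\qquad a\in U(\n_-),\ b\in U(\n_+)\,.
$$
It is shown in \cite{AL} that this graded pairing is non-degenerate over $\C(\nu)$, that its inverse $\sum_sa_s\otimes b_s$ expands as a power series in $\nu$, and that
$$
f\star f'=\sum_s(a_sf)(b_sf')
$$
is a $G$-invariant $\star$-product on $\cO$. This is the {\it Alekseev-Lachowska $\star$-product}. Being the inverse of the pairing means that
\begin{equation}\label{eq-inverse}
\sum_s(a,b_s)\,a_s=a\,,\qquad\sum_s(a_s,b)\,b_s=b\,.
\end{equation}

\subsection{Polarization and momentum map}

\begin{Lem}\label{lem-moment}
The Alekseev-Lachowska $\star$-product has the following properties:
\begin{itemize}
\item[\rm(P)] $r\star f=rf$ for every locally defined function $r$ annihilated by $\n_-$;
\item[\rm(M)] $[f_x,f]_\star=\nu\,\ell_xf$ for every $x\in\g^\C$.
\end{itemize}
\end{Lem}

\begin{proof}
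Property (P) holds because $a_s\in U(\n_-)$ and the only term with $a_s$ of degree zero is $1\otimes1$. For (M), we claim that for $a\in U(\n_-)$ and $b\in U(\n_+)$,
$$
(bf_x)(e)=\big(\lambda(x)+\nu x_-\,,\,b\big)\,,\qquad(af_x)(e)=\big(a\,,\,\lambda(x)-\nu x_+\big)\,.
$$
If $x\in\mathfrak p_+$, both sides of the first identity are $\lambda(x)$ times the augmentation of $b$. If $x\in\n_-$, it follows from \eqref{eq-fx} and the congruence $S(b)\,x\equiv\ad(Sb)\,x$ modulo $U\n_+$. The second identity is proved in the same way, using $x\,a\equiv\ad(Sa)\,x$ modulo $\n_-U$.

By \eqref{eq-inverse} we now have
$$
(f\star f_x)(e)=\lambda(x)f(e)+\nu(x_-f)(e)\,,\qquad(f_x\star f)(e)=\lambda(x)f(e)-\nu(x_+f)(e)\,.
$$
Since $x_0f=0$, subtracting gives (M) at $o$. By $G$-invariance it holds everywhere.
\end{proof}

For the rest of this Section, $\star$ may be any $G$-invariant $\star$-product on $\cO$ satisfying (P) and (M).

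\subsection{The Weyl algebra at the base point}

Fix a basis $e_1,\dots,e_n$ of $\n_+$.

\begin{Lem}\label{lem-darboux}
There are functions $p_1,\dots,p_n,q_1,\dots,q_n$ on an $H$-stable neighbourhood of $o$, vanishing at $o$, such that
$$
[p_i,q_j]_\star=\nu\delta_{ij}\,,\qquad[p_i,p_j]_\star=[q_i,q_j]_\star=0\,,\qquad q_i\star f=q_if\,.
$$
Under $H$, the $p_i$ transform like the $e_i$, and the $q_i$ like the dual basis.
\end{Lem}

\begin{proof}
On the open set of points $gH$ with $\Ad_g\in N_+P_-$, take the $N_+$-component of $\Ad_g$. This map is $H$-equivariant, with $H$ acting on $N_+$ by conjugation. We use it to regard the ring $R$ of polynomial functions on $N_+$ as functions near $o$, and we let $q_i\in R$ be the exponential coordinates. An element $r\in R$ comes from a holomorphic right $P_-$-invariant function on $N_+P_-$. So it is annihilated by $\n_-$, and $r\star f=rf$ by (P).

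For $x\in\n_+$, the operator $\ell_x$ acts on $R$ as the right-invariant vector field of $N_+$ associated with $-x$. These fields trivialize the tangent bundle of $N_+$, so the $\ell_{e_i}$ form a basis of the $R$-module $\mathrm{Der}(R)$. We may therefore define an $H$-equivariant linear map $J$ on $\mathrm{Der}(R)$ by
$$
J(r\,\ell_x)=r\star f_x=rf_x\qquad(r\in R,\ x\in\n_+)\,.
$$
For $r,s\in R$ and $x,y\in\n_+$, property (M) and the commutativity of $R$ give
$$
[r\star f_x,s]_\star=\nu\,r\ell_x(s)\,,\qquad
[r\star f_x,s\star f_y]_\star=\nu\big(r\ell_x(s)f_y-s\ell_y(r)f_x+rsf_{[x,y]}\big)\,.
$$
In other words $[JX,s]_\star=\nu X(s)$ and $[JX,JY]_\star=\nu J[X,Y]$ for all $X,Y\in\mathrm{Der}(R)$. Take $p_i=J(\partial/\partial q_i)$. It vanishes at $o$ because $\lambda(\n_+)=0$.
\end{proof}

Let $A$ be the algebra of $\infty$-jets at $o$ of elements of $C^\infty(\cO)\llb\nu\rrb$, with the product $\star$. Let $W$ be the Weyl algebra of $T_o\cO$. The differentials $\hat p_i,\hat q_i$ of $p_i,q_i$ at $o$ form a Darboux basis of its linear forms. By Lemma \ref{lem-darboux}, the assignment $\hat p_i\mapsto p_i$, $\hat q_i\mapsto q_i$ defines an $H$-equivariant algebra morphism
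$$
\Phi:W\longrightarrow A\,.
$$
Indeed, it extends continuously to the completion: modulo $\nu^k$, a $\star$-product of $N$ generators involves a number of derivatives bounded independently of $N$, so its order of vanishing at $o$ tends to infinity with $N$. Modulo $\nu$, the map $\Phi$ is a formal change of coordinates tangent to the identity. It is therefore an isomorphism with continuous inverse, and we use it to identify $A$ with $W$.

Let $F_x\in W$ be the jet of $f_x$, and let $\chi(x)=\sigma(F_x)\in\C\llb\nu\rrb$ be its constant term.

\begin{Lem}\label{lem-rho}
We have $\chi=\lambda+\nu\rho$.
\end{Lem}

\begin{proof}
The form $\chi$ is $H$-invariant, so it suffices to evaluate it on $h\in\h^\C$. Write $[h,e_j]=\sum_ih_{ij}e_i$. By (M) and Lemma \ref{lem-darboux},
$$
[f_h,p_j]_\star=\nu\sum_ih_{ij}p_i\,,\qquad[f_h,q_i]_\star=-\nu\sum_jh_{ij}q_j\,.
$$
The element $-\sum_{i,j}h_{ij}\,q_j\star p_i$ has the same commutators with the generators. So it differs from $f_h$ by a central element of $A$, that is, by a constant. As $q_j\star p_i=q_jp_i$ vanishes at $o$, this constant is $f_h(o)=\lambda(h)$. Then \eqref{eq-moyal} gives
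$$
F_h=\lambda(h)-\sum_{i,j}h_{ij}\,\hat q_j\circ\hat p_i=\lambda(h)+\frac\nu2\sum_ih_{ii}-\sum_{i,j}h_{ij}\,\hat q_j\hat p_i\,.\qedhere
$$
\end{proof}

\subsection{Computation of the class}

\begin{Thm}\label{thm-main}
The Alekseev-Lachowska $\star$-product, and more generally every $G$-invariant $\star$-product on $\cO$ satisfying {\rm(P)} and {\rm(M)}, has characteristic class $\theta=c(-\lambda-\nu\rho)$. With $\nu=-it$ this reads
$$
\theta=c(-\lambda+it\rho)=[\omega]-\frac t2\,c_1(P_0)\,.
$$
\end{Thm}

\begin{proof}
The Weyl bundle is $\cW=G\times_HW$. Its sections are the maps $w:G\to W$ with $w(gh)=h^{-1}\cdot w(g)$. Consider the left-invariant $W$-valued one-form on $G$ given by
$$
\Gamma(x)=F_x-\chi(x)\qquad(x\in\g)\,.
$$
It is $H$-equivariant, and $\frac1\nu[\Gamma(x),\cdot]=\ell_x$ by (M). For $x\in\h$ this is the infinitesimal action of $H$ on $W$. Hence $D=d+\frac1\nu[\Gamma,\cdot]$ is a connection on $\cW$. A local section of $G\to\cO$ gives a symplectic frame, in which the connection form is the pull-back of $\Gamma$.

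We check the conditions of Definition \ref{def-fedosov}. We have $\sigma(\Gamma)=0$ by construction. The component $\Gamma_1(x)$ is the differential of $f_x$ at $o$. So $\frac1\nu[\Gamma_1(x),\cdot]$ is the derivative along $X_{f_x}(o)=-x\bmod\h$, which is $-\delta(x)$. Finally $[F_x,F_y]=\nu F_{[x,y]}$, and the Maurer-Cartan equation gives
\begin{equation}\label{eq-curv}
\Omega(x,y)=-\Gamma([x,y])+\frac1\nu\big[\Gamma(x),\Gamma(y)\big]=\chi([x,y])\,.
\end{equation}
Thus $D$ is a Fedosov connection, and $[\Omega]=c(-\chi)$.

It remains to compare $\star$ with the product defined by $D$. For a function $f$, let $\tilde f(g)\in W$ be the jet of $g^{-1}\cdot f$ at $o$. Then $\tilde f$ is a section of $\cW$. Its derivative along the left-invariant field $x$ is $-\ell_x\tilde f$, so $D\tilde f=0$. The map $f\mapsto\tilde f$ is multiplicative because $\star$ is $G$-invariant. Therefore $f\mapsto\sigma(\tilde f)$ intertwines $\star$ with the product of Theorem \ref{thm-fedosov}. This map is the identity modulo $\nu$. Each of its coefficients depends on a finite jet of $f$, by continuity of $\Phi^{-1}$, and so is a differential operator. The two products are thus equivalent. Hence $\theta=c(-\chi)$, and Lemma \ref{lem-rho} completes the proof.
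\end{proof}

\begin{Rem}
In \cite{CN} the pairing is written with weight $\lambda/t$, but the factors $i$ in the final formulas there belong to the convention $\nu=-it$. Taking $\nu=t$ instead only rescales the formal parameter, and the class is then $c(-\lambda-t\rho)$.
\end{Rem}

\section{The dimension formula}

Assume now that $G$ is compact, and put $\nu=-it$. Choose a Cartan subalgebra inside $\h$, and take the K\"ahler polarization: the set $\Delta_+$ of roots of $\n_+$ consists of the $\alpha$ with $\langle\alpha,i\lambda\rangle>0$. Then $\omega$ is a K\"ahler form for the complex structure whose holomorphic tangent bundle is $G\times_H\n_+$. Complete $\Delta_+$ to a positive system for $\g^\C$, with half-sum $\rho_\g$. The forms $\rho_\g$ and $\rho$ agree on the center of $\h$, and they are equal when $\lambda$ is regular.

\begin{Cor}
The canonical trace of the Alekseev-Lachowska $\star$-product satisfies
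$$
\Tr(1)=\prod_{\alpha\in\Delta_+}\frac{\langle\alpha,\frac it\lambda+\rho_\g\rangle}{\langle\alpha,\rho_\g\rangle}\,.
$$
\end{Cor}

\begin{proof}
By Theorem \ref{thm-main} we have $\frac{\theta}{2\pi t}=\frac i{2\pi}c\big(\frac it\lambda+\rho\big)$. By \eqref{eq-chern} the Todd class of $\cO$ is $\Td=e^{\frac i{2\pi}c(\rho)}\hat A$. Theorem \ref{thm-index} therefore gives $\Tr(1)=I\big(\frac it\lambda\big)$, where $I$ is the polynomial function on characters of $\h^\C$ defined by
$$
I(\xi)=\int_{\cO}e^{\frac i{2\pi}c(\xi)}\,\Td\,.
$$
Suppose that $\xi$ is dominant and integrates to $H$. By Hirzebruch-Riemann-Roch, $I(\xi)$ is the Euler characteristic of the holomorphic line bundle $G\times_H\C_\xi$. By Borel-Weil-Bott, this is the dimension of the irreducible module of highest weight $\xi$. The roots of $\h^\C$ are orthogonal to $\xi$, so Weyl's formula reduces to
$$
I(\xi)=\prod_{\alpha\in\Delta_+}\frac{\langle\alpha,\xi+\rho_\g\rangle}{\langle\alpha,\rho_\g\rangle}\,.
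$$
Such $\xi$ are Zariski dense, so this is an identity of polynomials.
\end{proof}

\end{document}
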